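\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\om}{\varOmega}
\newcommand{\Ho}{\mathring{H}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Xo}{\mathring{X}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\dd}{\mathrm{dd}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\ND}{\mathcal{ND}}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\T}{{\scriptstyle\top}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\div}{\operatorname{div}}
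\DeclareMathOperator{\dfo}{def}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\mskw}{mskw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Duality by commuting homotopies]
{Duality in the 2-complex of matrix fields\\ by commuting homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gopalakrishnan, Hu and Sch\"oberl arranged Sobolev spaces of scalar,
vector and matrix fields in two $4\times4$ diagrams, with and without
boundary conditions, and proved that the diagrams are dual to each
other. We give a short, self-contained proof. The sixteen norms in a
diagram are instances of one norm, built from a column-wise and a
row-wise derivative. A homotopy formula for the columns commutes with
one for the rows, and their product yields regular decompositions of
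all the spaces at once. Duality then follows by integration by parts.
The argument works on every bounded Lipschitz domain, whatever its
topology.
\end{abstract}

\maketitle

\section{Introduction}

The stability analysis of a mixed finite element method often rests on
knowing the duals of the Sobolev spaces in its formulation. The
identities $\Ho(\curl)^*=H^{-1}(\div)$ and $\Ho(\div)^*=H^{-1}(\curl)$
play this role in the TDNNS method for elasticity~\cite{PS} and in the
MCS method for Stokes flow~\cite{GLS}. The stress in these methods is
a matrix field whose $\div\div$ or $\curl\div$ lies in $H^{-1}$.
Gopalakrishnan, Hu and Sch\"oberl~\cite{GHS} placed spaces of such
fields in diagrams whose paths are \emph{2-complexes}, meaning that
any three successive operators compose to zero. Their duality
theorem~\cite[Theorem~5.4]{GHS} extends the two identities above to
the whole diagram.

Our aim is a simpler proof of that theorem and of the regular
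decompositions behind it. The idea is to treat the two indices of a
matrix independently. If $d_1$ differentiates columns and $d_2$
differentiates rows, then every norm in question measures $u$, $d_1u$,
$d_2u$ and $d_1d_2u$ in $H^{-1}$. A homotopy for $d_1$ that is a
convolution commutes with everything acting on the other index, so the
two homotopy formulas can simply be multiplied.

\subsection{Notation and spaces}

Let $\om\subset\R^3$ be a bounded Lipschitz domain: near each boundary
point it is, in suitable Cartesian coordinates, the region above a
Lipschitz graph. A \emph{test field} is a smooth field with compact
support in $\om$, extended by zero when needed. The spaces $L_2$,
$H^1$, $H(\curl)$, $H(\div)$ are the usual ones on $\om$, a ring
denotes the closure of the test fields, and
$H^{-1}=H^{-1}(\om)=(\Ho^1)^*$. Let $\Ht^s$ be the closure of the test
functions in $H^s(\R^3)$, so that $\Ht^1=\Ho^1$. Apart from basic
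Fourier and functional analysis, we use only the standard
fact~\cite[Theorem~3.29]{McLean} that
\begin{equation}\label{eq:support}
  \Ht^s=\{u\in H^s(\R^3):\ \supp u\subset\bar\om\}.
\end{equation}
Function spaces apply componentwise, and $\lesssim$ hides a constant
that depends only on $\om$.

Write $\V=\R^3$, and let $\bS$ and $\bT$ be the symmetric and the
trace-free $3\times3$ matrices, with orthogonal projections $\sym$ and
$\dev$. Transposition is denoted by $\T$; it leaves scalars and
vectors unchanged. The operators $\curl$ and $\div$ act on the rows of
a matrix, $(\grad v)_{ij}=\partial_jv_i$, and
\[
  \dfo=\sym\grad,\qquad \hess=\grad\grad,\qquad \inc=\curl\T\curl .
\]
Each line of the following table defines two Hilbert spaces.
\[
\begin{array}{c|c|c|c}
  \text{values}&\text{derivatives}&\text{no boundary conditions}
  &\text{boundary conditions}\\ \hline
  \V&\curl&H^{-1}(\curl)&\Ht^{-1}(\curl)\rule{0pt}{14pt}\\
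  \V&\div&H^{-1}(\div)&\Ht^{-1}(\div)\\
  \bS&\curl,\ \inc&H_\cc&\Ht_\cc\\
  \bT&\div,\ \sym\curl\T,\ \curl\div&H_\cd&\Ht_\cd\\
  \bS&\div,\ \div\div&H_\dd&\Ht_\dd
\end{array}
\]
The first consists of the fields that lie in $H^{-1}$ together with
the listed derivatives, and carries the graph norm.\footnote{The
displayed definition of $H_\cd$ in~\cite{GHS} has $\sym\curl$ in place
of $\sym\curl\T$. We follow the norm, the diagrams and the proofs of
that paper, which include the transpose.} The second is the closure of
the test fields in the graph norm whose terms are measured in
$H^{-1}(\R^3)$. We also put $H_{\cd\top}=\T H_\cd$ and
$\Ht_{\cd\top}=\T\Ht_\cd$.

\subsection{Two diagrams of Sobolev spaces}

For $0\le p,q\le3$, let $\Xo^{pq}$ and $X^{pq}$ be the entries in row
$p$ and column $q$ of the arrays
\[
[\Xo^{pq}]=
\begin{bmatrix}
  \Ho^1&\Ho(\curl)&\Ho(\div)&L_2\\
  \Ho(\curl)&\Ht_\cc&\Ht_\cd&\Ht^{-1}(\curl)\\
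  \Ho(\div)&\Ht_{\cd\top}&\Ht_\dd&\Ht^{-1}(\div)\\
  L_2&\Ht^{-1}(\curl)&\Ht^{-1}(\div)&\Ht^{-1}
\end{bmatrix},
\]
\[
[X^{pq}]=
\begin{bmatrix}
  H^1&H(\curl)&H(\div)&L_2\\
  H(\curl)&H_\cc&H_\cd&H^{-1}(\curl)\\
  H(\div)&H_{\cd\top}&H_\dd&H^{-1}(\div)\\
  L_2&H^{-1}(\curl)&H^{-1}(\div)&H^{-1}
\end{bmatrix}.
\]
Their elements take values in the space $W^{pq}$ shown at position
$(p,q)$ below, and both arrays are joined by the operators shown.
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[column sep=2.5cm,row sep=0.9cm,ampersand replacement=\&]
  \R\ar[r,"\grad"]\ar[d,"\grad"]
  \&\V\ar[r,"\curl"]\ar[d,"\dfo"]
  \&\V\ar[r,"\div"]\ar[d,"\frac12\T\dev\grad"]
  \&\R\ar[d,"\frac13\grad"]\\
  \V\ar[r,"\dfo"]\ar[d,"\curl"]
  \&\bS\ar[r,"\curl"]\ar[d,"\T\curl"]
  \&\bT\ar[r,"\div"]\ar[d,"\sym\curl\T"]
  \&\V\ar[d,"\frac12\curl"]\\
  \V\ar[r,"\frac12\dev\grad"]\ar[d,"\div"]
  \&\bT\ar[r,"\sym\curl"]\ar[d,"\div\T"]
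  \&\bS\ar[r,"\div"]\ar[d,"\div"]
  \&\V\ar[d,"\div"]\\
  \R\ar[r,"\frac13\grad"]
  \&\V\ar[r,"\frac12\curl"]
  \&\V\ar[r,"\div"]
  \&\R
\end{tikzcd}
\end{equation}

Throughout, $p'=3-p$ and $q'=3-q$; note that $W^{p'q'}=W^{pq}$. For
$q=0,1,2,3$, let $Z^{0q}=Z^{q0}$ be, in this order,
\[
  \pol_1=\{c+a\cdot x\},\qquad \ND=\{a+b\times x\},\qquad
  \RT=\{a+cx\},\qquad \R,
\]
where $a,b\in\V$ and $c\in\R$. Set $Z^{pq}=0$ for $p,q\ge1$, and
\[
  \Xo^{pq}_\perp=\{u\in\Xo^{pq}:\ u(z)=0\text{ for all }z\in Z^{p'q'}\}.
\]
The two diagrams in~\cite[Theorem~5.4]{GHS} have the vertices
$\Xo^{pq}_\perp$ and $X^{pq}/Z^{pq}$. That theorem asserts that
\[
  (\Xo^{pq}_\perp)^*=X^{p'q'}/Z^{p'q'},
\]
and it is proved below as Theorem~\ref{thm:duality}.

A comparison with earlier work is due here. The proof in~\cite{GHS}
starts from the regularized Bogovski\u{\i} and Poincar\'e operators of
Costabel and McIntosh~\cite{CM}. It builds seven lemmas on potentials,
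assembles three separate regular decompositions, and then treats the
dual pairs one at a time. It assumes that $\om$ is simply connected
with connected boundary. We construct no exact potentials, and so need
neither the results of~\cite{CM} nor this assumption. The right
inverses and exactness results of~\cite{GHS}, which do involve the
topology and are not needed for duality, are not revisited.

Our ingredients are known ones. Viewing matrices as double forms is
classical, and underlies the recent work~\cite{AH,BG,HL}. Our homotopy
is a truncated version of the cone-supported convolution of Costabel,
McIntosh and Taggart~\cite{CMT}, which descends from Sobolev's integral
representation; see~\cite{IMOT} for related conic operators. We
localize it by a partition of unity, as in~\cite{CM}. Multiplying
homotopies is the usual device for tensor products of complexes, and
left and right homotopies for smooth bi-forms appear in~\cite{CMPSZ}.
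Computing duals from regular decompositions is the strategy
of~\cite{GHS}, also found in~\cite{GLS,HPS}. For the $L_2$-based
spaces of the elasticity complex, such decompositions are known for
arbitrary topology~\cite{AH,PZ}. What we add is the common
norm~\eqref{eq:norm} for the spaces of~\cite{GHS}, and the observation
that the single identity~\eqref{eq:product} decomposes all of them.

\subsection{Outline}

Section~\ref{sec:norm} introduces the common norm and recovers the
2-complex property. Section~\ref{sec:reg} proves the regular
decomposition, and Section~\ref{sec:dual} deduces duality. The proof
of duality consists of Lemmas~\ref{lem:proj}, \ref{lem:same}
and~\ref{lem:cone} and Theorems~\ref{thm:reg} and~\ref{thm:duality}.
The remaining statements recover other results of~\cite{GHS}.

\section{A common norm and the 2-complex property}\label{sec:norm}

Put $V^0=V^3=\R$, $V^1=V^2=\V$, and $V^p=0$ otherwise. On
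$V^p$-valued fields let $d$ be $\grad$, $\curl$, $\div$, $0$ for
$p=0,1,2,3$. Then $d=\sum_jE_j\partial_j$, where $E_j$ acts on
$V^0,V^1,V^2$ as $e_jw$, $e_j\times v$, $e_j\cdot v$. Its adjoint
$E_j^*$ acts on $V^1,V^2,V^3$ as $e_j\cdot v$, $-e_j\times v$, $e_jw$.
The expansion $a\times(b\times v)=(a\cdot v)b-(a\cdot b)v$ gives, on
every $V^p$,
\begin{equation}\label{eq:cartan}
  E_iE_j^*+E_j^*E_i=\delta_{ij}I .
\end{equation}

A \emph{field at $(p,q)$} is a distribution with values in
$V^p\otimes V^q$, that is, a scalar, vector or matrix field. Let $d_1$
and $d_2$ denote $d$ acting on the first and on the second factor. On
a matrix they act on columns and on rows, respectively. Clearly
\[
  d_1^2=d_2^2=0,\qquad d_1d_2=d_2d_1,\qquad d_1\T=\T d_2 .
\]
For $\alpha\in\{0,1\}^2$ write $d^\alpha=d_1^{\alpha_1}d_2^{\alpha_2}$.
For $G=\om$ or $G=\R^3$, define
\begin{equation}\label{eq:norm}
  \tn{u}_G^2=\sum_{\alpha\in\{0,1\}^2}\|d^\alpha u\|_{H^{-1}(G)}^2 ,
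\end{equation}
and let $Y^{pq}$ be the space of $W^{pq}$-valued fields at $(p,q)$ on
$\om$ with $\tn{u}_\om<\infty$.

The formal adjoints of $\grad,\curl,\div$ are $-\div,\curl,-\grad$.
Hence, for a field $f$ at $(p',q')$ and a test field $\psi$ at
$(p,q)-\alpha$,
\begin{equation}\label{eq:parts}
  f(d^\alpha\psi)=\pm(d^\alpha f)(\psi),
\end{equation}
with a sign that depends only on $p,q,\alpha$.

Let $\Pi$ be the orthogonal projection of $V^p\otimes V^q$ onto
$W^{pq}$; it is $\sym$, $\dev$ or the identity. The curl of a
symmetric field is trace-free, so inspection of~\eqref{eq:diagram}
shows that
\begin{equation}\label{eq:arrows}
  \text{every arrow is a nonzero multiple of $\Pi d_1$ (vertical) or
  $\Pi d_2$ (horizontal).}
\end{equation}

\begin{lemma}\label{lem:proj}
For $G=\om$ or $\R^3$, all fields $u$ and $w$ satisfy
\[
  \tn{\Pi u}_G\lesssim\tn{u}_G,\qquad
  \tn{\Pi d^\alpha w}_G\lesssim\|w\|_{H^1(G)} .
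\]
\end{lemma}

\begin{proof}
Transposition interchanges $d_1$ and $d_2$, so it preserves
$\tn{\cdot}_G$. This proves the first bound at $(1,1)$ and $(2,2)$,
and reduces $(2,1)$ to $(1,2)$. At $(1,2)$ we have, with the summation
convention, $(d_1\tau)_{ij}=\varepsilon_{ikl}\partial_k\tau_{lj}$ and
$d_2\tau=\div\tau$. Therefore
\begin{equation}\label{eq:skew}
  \varepsilon_{mij}(d_1\tau)_{ij}=(d_2\tau-\grad\tr\tau)_m .
\end{equation}
So $\tn{\tau}_G$ controls $t=\tr\tau$ and $\grad t$ in $H^{-1}(G)$.
Since $d_1d_2(tI)=\curl\grad t=0$, it controls $\tn{tI}_G$, and hence
$\tn{\dev\tau}_G$. The second bound follows from the first, because
each $d^\beta d^\alpha$ is zero or has order at most two.
\end{proof}

\begin{lemma}\label{lem:same}
For all $p,q$, the norm of $\Xo^{pq}$ is equivalent to
$\tn{\cdot}_{\R^3}$. For $p,q\ge1$, we have $X^{pq}=Y^{pq}$ with
equivalent norms.
\end{lemma}

\begin{proof}
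By transposition we may take $p\le q$. For $W^{pq}$-valued $u$, the
derivatives in~\eqref{eq:norm} are as follows.
\[
\begin{array}{c|ccc}
  (p,q)&d_1u&d_2u&d_1d_2u\\ \hline
  (1,1)&\T\curl u&\curl u&\T\inc u\\
  (1,2)&\T\curl\T u&\div u&\curl\div u\\
  (2,2)&\div u&\div u&\div\div u\\
  (p,3)&du&0&0
\end{array}
\]
At $(1,2)$, identity~\eqref{eq:skew} with $\tr u=0$ expresses the skew
part of $d_1u$ through $\div u$, and the symmetric part is
$\sym\curl\T u$. This proves both claims for $p\ge1$. For $p=0$, the
operator $d_1$ lists all first partial derivatives. Plancherel's
theorem gives
$\|w\|^2_{H^{-1}(\R^3)}+\|\grad w\|^2_{H^{-1}(\R^3)}=\|w\|_{L_2}^2$,
so $\tn{u}_{\R^3}^2=\|u\|_{L_2}^2+\|d_2u\|_{L_2}^2$ for test fields
$u$.
\end{proof}

The equality $X^{pq}=Y^{pq}$ in the first row and column will come out
of the proof of Theorem~\ref{thm:duality}.

\begin{theorem}\label{thm:complex}
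The arrows of~\eqref{eq:diagram} are continuous in $\tn{\cdot}_G$, the
diagram commutes, and each of its paths is a 2-complex.
\end{theorem}

\begin{proof}
Continuity follows from~\eqref{eq:arrows}, Lemma~\ref{lem:proj} and
the evident bound $\tn{d_\nu u}_G\le\tn{u}_G$, $\nu=1,2$.

In a diagonal cell the two routes are the same operator. In the three
cells above the diagonal, commutativity is a consequence of
$d_1d_2=d_2d_1$:
\begin{align*}
  \curl\dfo v&=\tfrac12d_2d_1v=\tfrac12\T\grad\curl v
    =\tfrac12\T\dev\grad\curl v,\\
  \div\T\dev\grad v&=d_2d_1v-\tfrac13\grad\div v=\tfrac23\grad\div v,\\
  \div\sym\curl\T\tau&=\tfrac12d_2d_1\tau=\tfrac12\curl\div\tau .
\end{align*}
The other cells are their transposes.

Since $\sym\curl(wI)=0$, two successive horizontal arrows compose to
zero unless they start at $(1,0)$ or $(2,1)$. These two positions
share neither a row nor a column. Up to transposition, a path of three
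arrows either fills a row, or has two horizontal arrows that
commutativity lets us place in either of two adjacent rows. In both
cases it can be routed through a vanishing pair.
\end{proof}

\section{Regular decompositions and density}\label{sec:reg}

We need one analytic lemma. By a \emph{cone} we mean a set
$\Gamma=\{ty:0\le t\le1,\ y\in B\}$, where $B\subset\R^3$ is a closed
ball.

\begin{lemma}\label{lem:cone}
For every cone $\Gamma$ there are convolution operators
$K_0,\dots,K_3$, with kernels supported in $\Gamma$, that map
$H^s(\R^3)$ continuously to $H^{s+1}(\R^3)$ for all $s$ and satisfy
\[
  I=K_0+\sum_{j=1}^3\partial_jK_j .
\]
\end{lemma}

\begin{proof}
Choose a smooth $\theta$ supported in $B$ with $\int\theta=1$. Put
$K_0u=\theta*u$ and
\[
  K_ju(x)=\int_0^1\!\!\int y_j\,\theta(y)\,u(x-ty)\,dy\,dt,
  \qquad j=1,2,3.
\]
These are convolutions with finite measures supported in $\Gamma$. To
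get the identity, integrate
$u(x)=u(x-y)+\int_0^1y\cdot\grad u(x-ty)\,dt$ against $\theta(y)\,dy$.
The Fourier multipliers are $\hat\theta(\xi)$ and
$\int_0^1\widehat{y_j\theta}(t\xi)\,dt$. Since $\hat\theta$ and
$\widehat{y_j\theta}$ decay rapidly, each multiplier is bounded by a
constant times $\int_0^1(1+t|\xi|)^{-2}\,dt=(1+|\xi|)^{-1}$.
\end{proof}

\begin{theorem}[Regular decomposition]\label{thm:reg}
There are linear operators $S_\alpha$, $\alpha\in\{0,1\}^2$, such that
every field $u$ at $(p,q)$ with $\supp u\subset\bar\om$ and
$\tn{u}_{\R^3}<\infty$ satisfies
\begin{equation}\label{eq:reg}
  u=\sum_\alpha d^\alpha S_\alpha u,\qquad S_\alpha u\in\Ho^1,\qquad
  \|S_\alpha u\|_{H^1}\lesssim\tn{u}_{\R^3}.
\end{equation}
If $u$ is a test field, then so is each $S_\alpha u$.
\end{theorem}

\begin{proof}
\emph{Step 1. The product formula.} Fix a cone $\Gamma$ and put
$T=\sum_{j=1}^3E_j^*K_j$. By~\eqref{eq:cartan} and
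Lemma~\ref{lem:cone},
\[
  dT+Td=\sum_{i,j=1}^3(E_iE_j^*+E_j^*E_i)\,\partial_iK_j=I-K_0 .
\]
Let $T_1$ and $T_2$ denote $T$ acting on the first and on the second
factor, and put $P_\nu=K_0+T_\nu d_\nu$. Then $I=P_\nu+d_\nu T_\nu$
for $\nu=1,2$. The operators $d_1,T_1,P_1$ commute with $d_2,T_2,P_2$,
because they act on different factors and all their entries are
convolutions. Multiplying the two identities gives
\begin{equation}\label{eq:product}
  I=P_1P_2+d_1\,T_1P_2+d_2\,P_1T_2+d_1d_2\,T_1T_2
  =:\sum_\alpha d^\alpha Q_\alpha .
\end{equation}
Each $Q_\alpha$ is a sum of terms $AK_iK_jd^\beta$ with $A$ a constant
matrix, $0\le i,j\le3$ and $\beta\in\{0,1\}^2$. For instance,
$Q_{00}=K_0^2+K_0T_1d_1+K_0T_2d_2+T_1T_2d_1d_2$. The two convolutions
gain two derivatives, so
\begin{equation}\label{eq:Q}
  \|Q_\alpha v\|_{H^1(\R^3)}\lesssim\tn{v}_{\R^3},\qquad
  \supp Q_\alpha v\subset\supp v+\Gamma+\Gamma .
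\end{equation}

\emph{Step 2. Localization.} Every point of $\bar\om$ has an open
neighborhood $U$ and a cone $\Gamma$ such that
\begin{equation}\label{eq:cone}
  (U\cap\om)+\Gamma+\Gamma\subset\om .
\end{equation}
This is clear at interior points. At a boundary point, note that the
region above an $L$-Lipschitz graph is mapped into itself by every
translation in $\{y_3\ge L|(y_1,y_2)|\}$. Take $B$ in this set, with
$U$ and $\Gamma$ small enough to stay in the chart.

Cover $\bar\om$ by finitely many such $U_k$, and let $Q^k_\alpha$ be
the operators of Step~1 for the corresponding cones. Choose smooth
$\chi_k$, compactly supported in $U_k$, with $\sum_k\chi_k=1$ near
$\bar\om$. Define
\[
  S_\alpha u=\sum_kQ^k_\alpha(\chi_ku).
\]
The identity in~\eqref{eq:reg} follows from~\eqref{eq:product}. By the
product rule, $d^\alpha(\chi u)$ is a combination of the $d^\beta u$
with smooth, compactly supported coefficients. In the one case of
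order two,
\[
  d_1d_2(\chi u)=\chi\,d_1d_2u
  +\sum_j\partial_j\chi\,\big[(E_j\otimes I)d_2u+(I\otimes E_j)d_1u\big]
  +\sum_{i,j}\partial_i\partial_j\chi\,(E_i\otimes E_j)u .
\]
Thus $\tn{\chi_ku}_{\R^3}\lesssim\tn{u}_{\R^3}$, and~\eqref{eq:Q}
gives the bound in~\eqref{eq:reg}. Since $\chi_ku$ is supported in the
closure of $U_k\cap\om$, properties~\eqref{eq:Q} and~\eqref{eq:cone}
give $\supp S_\alpha u\subset\bar\om$. So $S_\alpha u\in\Ho^1$
by~\eqref{eq:support}. If $u$ is a test field, then $\chi_ku$ is
smooth with compact support in $U_k\cap\om$, and the same two
properties show that $S_\alpha u$ is a test field.
\end{proof}

In matrix notation this yields Theorems~3.4, 3.7 and~3.10
of~\cite{GHS}.

\begin{corollary}\label{cor:matrix}
Every $W^{pq}$-valued field $u$ at $(p,q)$ with
$\supp u\subset\bar\om$ and $\tn{u}_{\R^3}<\infty$ lies in $\Xo^{pq}$.
Moreover, all $g\in\Ht_\cc$, $\sigma\in\Ht_\dd$ and $\tau\in\Ht_\cd$
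can be written as
\begin{equation}\label{eq:matrix}
\begin{aligned}
  g&=g_0+\dfo g_1+\hess g_2,
  &&(g_i)\text{ valued in }\bS\times\V\times\R,\\
  \sigma&=\sigma_0+\sym\curl\sigma_1+\inc\sigma_2,
  &&(\sigma_i)\text{ valued in }\bS\times\bT\times\bS,\\
  \tau&=\tau_0+\curl\tau_1+\T\dev\grad\tau_2+\curl\dfo\tau_3,
  &&(\tau_i)\text{ valued in }\bT\times\bS\times\V\times\V,
\end{aligned}
\end{equation}
with components in $\Ho^1$ that depend linearly and continuously on
the given field.
\end{corollary}

\begin{proof}
With $w_\alpha=S_\alpha u$ we have
$u=\Pi u=\sum_\alpha\Pi d^\alpha w_\alpha$. Approximating each
$w_\alpha$ in $H^1$ by test fields and using Lemma~\ref{lem:proj}
gives $u\in\Xo^{pq}$. At $(1,1)$, $(2,2)$ and $(1,2)$ the sum reads
\begin{align*}
  g&=\sym w_{00}+\dfo(w_{10}+w_{01})+\hess w_{11},\\
  \sigma&=\sym w_{00}+\sym\curl\dev(\T w_{10}+w_{01})+\inc\sym w_{11},\\
  \tau&=\dev w_{00}+\curl\sym w_{01}+\T\dev\grad(w_{10}-v)
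    +\curl\dfo(2w_{11}).
\end{align*}
The second line uses $\sym\curl(wI)=0$ and $\T d_1d_2=d_1d_2\T$. In
the third, $v$ is defined by $w_{01}=\sym w_{01}+\mskw v$, where
$(\mskw v)_{ij}=-\varepsilon_{ijk}v_k$. There we used
$\curl\mskw v=(\div v)I-\T\grad v$, the identity
$d_2d_1w_{11}=2\curl\dfo w_{11}$, and the fact that curls of symmetric
fields are trace-free.
\end{proof}

\section{Duality}\label{sec:dual}

\begin{theorem}\label{thm:duality}
Let $\om$ be any bounded Lipschitz domain and $0\le p,q\le3$. The
pairing of distributions with test fields extends by continuity to
identifications
\[
  (\Xo^{pq})^*=X^{p'q'},\qquad
  (\Xo^{pq}_\perp)^*=X^{p'q'}/Z^{p'q'},
\]
with equivalent norms. In particular, $\Ht_\cc^*=H_\dd$,
$\Ht_\cd^*=H_{\cd\top}$ and $\Ht_\dd^*=H_\cc$. The adjoint of each
arrow is a nonzero multiple of the arrow that joins the dual spaces.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:same}, we may give $\Xo^{pq}$ the norm
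$\tn{\cdot}_{\R^3}$.

\emph{Step 1. $(\Xo^{pq})^*\hookrightarrow Y^{p'q'}$.} A functional
$F\in(\Xo^{pq})^*$ is determined by the $W^{pq}$-valued distribution
$f(\psi)=F(\Pi\psi)$, since test fields are dense. Regard $f$ as a
field at $(p',q')$. By~\eqref{eq:parts} and Lemma~\ref{lem:proj},
\[
  |(d^\alpha f)(\psi)|=|F(\Pi d^\alpha\psi)|\lesssim\|F\|\,\|\psi\|_{H^1}
\]
for all test fields $\psi$. Hence $\tn{f}_\om\lesssim\|F\|$.

\emph{Step 2. $Y^{p'q'}\hookrightarrow(\Xo^{pq})^*$.} Let
$f\in Y^{p'q'}$ and let $\varphi$ be a test field at $(p,q)$. The
$S_\alpha\varphi$ are test fields too, so~\eqref{eq:reg}
and~\eqref{eq:parts} give
\[
  |f(\varphi)|=\Big|\sum_\alpha\pm(d^\alpha f)(S_\alpha\varphi)\Big|
  \lesssim\tn{f}_\om\,\tn{\varphi}_{\R^3}.
\]
Thus $f$ extends continuously to $\Xo^{pq}$, and this map inverts the
one in Step~1.

\emph{Step 3. $Y^{pq}=X^{pq}$.} For $p,q\ge1$ this is
Lemma~\ref{lem:same}. Steps~1 and~2 give $Y^{03}=(\Xo^{30})^*=L_2$.
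That is, $w$ and $\grad w$ lie in $H^{-1}$ exactly when $w\in L_2$,
with equivalent norms (the lemma of J.-L.~Lions). Applying this to the
components of $u$ and $d_2u$ shows that
$Y^{0q}=\{u\in L_2:d_2u\in L_2\}=X^{0q}$. Transposition gives
$Y^{q0}=X^{q0}$, and the first identification is proved.

\emph{Step 4. Moment conditions.} A polynomial $z\in Z^{p'q'}$
corresponds to the functional $u\mapsto u(z)$ on $\Xo^{pq}$, because
this functional is continuous and equals $\int_\om u\cdot z$ on test
fields. So $\Xo^{pq}_\perp$ is the common kernel of the
finite-dimensional space $Z^{p'q'}$ of functionals. By the
Hahn--Banach theorem, its dual is $X^{p'q'}/Z^{p'q'}$.

\emph{Step 5. Arrows.} If a distribution $f$ and a test field
$\varphi$ are fixed by $\Pi$, then~\eqref{eq:parts} gives
$f(\Pi d_\nu\varphi)=\pm(\Pi d_\nu f)(\varphi)$. By~\eqref{eq:arrows}
and density, this is the claim about adjoints for the spaces
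$\Xo^{pq}$ and $X^{pq}$. Finally,
\begin{gather*}
  \grad\pol_1\subset\ND,\qquad\curl\ND\subset\RT,\qquad\div\RT\subset\R,\\
  \dfo\ND=0,\qquad\dev\grad\RT=0,\qquad\grad\R=0 .
\end{gather*}
So the arrows pass to the quotients $X^{pq}/Z^{pq}$, and their
adjoints preserve the spaces $\Xo^{pq}_\perp$.
\end{proof}

Duality in turn gives the decompositions without boundary conditions
in~\cite[Theorem~5.1]{GHS}.

\begin{corollary}
The decompositions~\eqref{eq:matrix} hold in $H_\cc$, $H_\dd$ and
$H_\cd$, with components in $H^1$ that depend linearly and
continuously on the given field. Fields smooth up to the boundary are
dense in every $X^{pq}$.
\end{corollary}

\begin{proof}
Given $f\in X^{p'q'}$, let $u\in\Xo^{pq}$ be its Riesz representative
for the inner product of $\tn{\cdot}_{\R^3}$, and put
$z_\alpha=(1-\Delta)^{-1}d^\alpha u\in H^1(\R^3)$. Then
$f(\varphi)=\sum_\alpha z_\alpha(d^\alpha\varphi)$ for all
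$W^{pq}$-valued test fields $\varphi$. By~\eqref{eq:parts},
$f=\sum_\alpha\pm\Pi d^\alpha z_\alpha$ in $\om$. The algebra in the
proof of Corollary~\ref{cor:matrix} turns this sum
into~\eqref{eq:matrix}. Mollifying the $z_\alpha$ and using
Lemma~\ref{lem:proj} proves density.
\end{proof}

\end{document}
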